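\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dir}{\mathbb{S}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\title[Monotonicity for log-concave random polytopes]{The monotonicity problem
  for random polytopes with log-concave distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $P_N$ be the convex hull of $N$ independent points with a common
  log-concave density on $\mathbb{R}^d$, $d\ge2$. For the uniform law on a
  convex body, the expected number of vertices of $P_N$ was recently shown to
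  increase with $N$, and it was asked whether this holds for all log-concave
  laws. We answer negatively in every dimension, with a single law for which
  all the expected face numbers drop infinitely often, by unbounded factors. We
  also determine how large such a drop can be. Between sample sizes $N\le M$,
  an expected face number cannot lose more than a factor
  $C_d(1+\log(M/N))^{(d-1)/2}$, and the exponent is optimal. The proof extends
  to all log-concave laws the B\'ar\'any--Larman estimate by the wet part.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure with a density on $\R^d$, $d\ge2$, and let
$X_1,X_2,\ldots$ be independent points of law $\mu$. For $N\ge d+1$ we consider
the random polytope $P_N=\conv(X_1,\ldots,X_N)$, and we write $f_k(P_N)$ for
the number of its $k$-dimensional faces. Thus $f_0$ counts the vertices and
$f_{d-1}$ the facets.

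The mean values $\E f_k(P_N)$ have been studied since the work of R\'enyi and
Sulanke \cite{RS} and Efron \cite{Efron}. A new point creates at most one
vertex but may destroy many, so it is not clear that these means grow with $N$.
For the uniform law on a convex body the question was raised by Vu \cite{Vu}.
Devillers, Glisse, Goaoc, Moroz and Reitzner \cite{DGGMR} gave a positive
answer in the plane. In higher dimensions, monotonicity was obtained for the
facets when $\mu$ is Gaussian or uniform on a ball \cite{BR}, and then for all
the faces when $\mu$ is Gaussian \cite{KT} or a beta distribution \cite{KTZ}.
Very recently it was proved in \cite{Mono} that $\E f_0(P_N)$ is strictly
increasing for the uniform law on any convex body, in any dimension.

Some assumption on $\mu$ is needed, since Devroye \cite{Devroye} constructed
radially symmetric planar laws for which $\E f_0(P_N)$ oscillates. Recall that
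$\mu$ is \emph{log-concave} if its density is $e^{-V}$ for a convex function
$V\colon\R^d\to\R\cup\{+\infty\}$. This class contains both the Gaussian laws
and the uniform laws on convex bodies, and it is asked in
\cite[Section~8.1]{Mono} whether the expected number of vertices is monotone
for all its members. Our first result shows that it is not, even for large $N$,
and that the same goes for the faces of every dimension.

\begin{theorem}[Failure of monotonicity for log-concave laws]\label{thm:fail}
  For every $d\ge2$ there exist a log-concave law $\mu$ on $\R^d$, invariant
  under permutations and sign changes of the coordinates, constants $c,C>0$,
  and integers $N_j\to\infty$ with $\log N_{j+1}/\log N_j\to64d^2$, such that
  for all $0\le k\le d-1$ and all large $j$,
  \begin{align*}
    \E f_k(P_{N_j})&\ge c\,(\log N_j)^{(d-1)/2} &&\text{if $j$ is even},\\
    \E f_k(P_{N_j})&\le C\,(\log\log N_j)^{d-1} &&\text{if $j$ is odd}.
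  \end{align*}
\end{theorem}

Our second result says that no log-concave law behaves much worse. The
\emph{depth} of a point $x$ is the infimum of $\mu(K)$ over the closed
half-spaces $K$ containing $x$. The set of points of depth at most $s$ is the
\emph{wet part} of level $s$, and we denote its measure by
\[
w(s)=\mu\{x\in\R^d\colon\depth(x)\le s\}.
\]

\begin{theorem}[Monotonicity up to a logarithm]\label{thm:decay}
  Let $\mu$ be a log-concave law on $\R^d$, $d\ge2$. For all integers
  $M\ge N\ge d+1$ and $0\le k,l\le d-1$,
  \begin{equation}\label{eq:wet}
    \E f_k(P_N)\le C\Big(1+\log\frac MN\Big)^{(d-1)/2}M\,w(1/M),
  \end{equation}
  and consequently
  \begin{equation}\label{eq:decay}
    \E f_l(P_M)\ge c\Big(1+\log\frac MN\Big)^{-(d-1)/2}\,\E f_k(P_N),
  \end{equation}
  where $c,C>0$ depend only on $d$.
\end{theorem}

Take $N=N_j$ and $M=N_{j+1}$ in Theorem \ref{thm:fail}, with $j$ even, and put
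$T=\log(M/N)$. Then $T$ is of order $\log N$, and $\E f_k$ drops by a factor at
least $cT^{(d-1)/2}/(\log T)^{d-1}$. Hence the exponent $(d-1)/2$ in
\eqref{eq:decay} cannot be lowered, for any $d$, $k$ and $l$.

The case $M=N$ of \eqref{eq:wet}, together with the elementary Lemma
\ref{le:elem} below, gives
\[
c\,N w(1/N)\le\E f_k(P_N)\le C\,N w(1/N).
\]
In particular, all the expected face numbers of a log-concave random polytope
are comparable, uniformly in $\mu$ and $N$. For convex bodies this is the
theorem of B\'ar\'any and Larman \cite{BL} when $k=0$, and of B\'ar\'any
\cite{Barany} for general $k$. For arbitrary measures, B\'ar\'any, Fradelizi,
Goaoc, Hubard and Rote \cite{BFGHR} obtained an upper bound for $k=0$ which
involves the wet part of a level of order $(\log N)/N$, and showed that the
logarithm cannot be dropped in that generality. Our results do not decide the
remaining part of Vu's question, namely the exact monotonicity of
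$\E f_k(P_N)$ for convex bodies when $k\ge1$ and $d\ge4$.

The proofs in \cite{BL,Barany} rest on the economic cap covering of a convex
body. For Theorem \ref{thm:decay} we use instead a family of measures on the
set of directions, whose total masses control the number of facets.
Conditioning $\mu$ on a half-space preserves log-concavity, which gives uniform
density bounds near each half-space and in turn a local bound on these
measures. The local bounds are then added up over the normal cones of an
auxiliary random polytope. The law in Theorem \ref{thm:fail} alternates between
two behaviours on successive scales, as do the examples of \cite{Devroye}. Here
it is the shape of the level sets that alternates, between a Euclidean ball and
a cross-polytope, and this is compatible with convexity.

\subsection*{Outline}
Section \ref{sec:basic} gathers the known facts that we use. In Section
\ref{sec:reduction} we derive both theorems from four lemmas. Two of them are
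bounds for the measures on directions and are proved in Section
\ref{sec:volume}. The other two are vertex counts and are proved in Section
\ref{sec:counts}.

\subsection*{Notations}
The letters $c,C$ stand for positive constants which depend only on $d$ and may
change from one occurrence to the next. Constants with a subscript keep their
value. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the
$\ell_1$ norm, $e_1,\ldots,e_d$ for the canonical basis, and
$t^\pm=\max(\pm t,0)$. A \emph{direction} is a nonzero linear form
$\ip{\theta}{\cdot}$ considered up to a positive factor. The set $\Dir$ of
directions is identified with the unit sphere when convenient. The \emph{normal
  cone} of a vertex of a polytope is the set of directions which attain their
maximum over the polytope at that vertex.

\section{Basic facts on log-concave measures and random polytopes}
\label{sec:basic}

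Log-concavity is preserved by conditioning on a convex set of positive measure.
By Pr\'ekopa's theorem \cite{Prekopa}, it is also preserved by surjective affine
maps and by convolution. A law is \emph{isotropic} if it has mean zero and
identity covariance. Every log-concave law is made isotropic by an invertible
affine map.

\begin{theorem}[Density bounds in isotropic position]\label{thm:density}
  There are $r,c,C>0$, depending only on $d$, such that every isotropic
  log-concave density $\rho$ on $\R^d$ satisfies
  \[
  \rho(x)\ge c\quad\text{for }|x|\le r,
  \qquad
  \rho(x)\le Ce^{-c|x|}\quad\text{for all }x.
  \]
\end{theorem}

The lower bound and the inequality $\rho\le C$ are in
\cite[Theorem~5.14]{LV}, and the exponential decay follows from them. Indeed,
if $\rho(x)\ge\rho(0)/e$, then $\rho\ge c/e$ on the convex hull of $x$ and the
ball of radius $r$. As $\rho$ has integral one, this forces $|x|<R$ for some
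$R=R(d)$. Concavity of $\log\rho$ along rays then gives
$\rho(x)\le\rho(0)e^{-|x|/R}$ for $|x|\ge R$.

In dimension one we need the following standard consequence of the
log-concavity of tails.

\begin{lemma}[Tails on the line]\label{le:tail}
  Let $Y$ be a real random variable with a positive log-concave density $p$,
  and let $S(t)=\p(Y\ge t)$. Then $S/p$ is nonincreasing and
  $\E(Y-t\,|\,Y\ge t)\le S(t)/p(t)$.
\end{lemma}

\begin{proof}
  The function $\log S$ is concave by Pr\'ekopa's theorem, and its derivative
  is $-p/S$. This gives the first claim, as well as
  $S(t+a)\le S(t)e^{-ap(t)/S(t)}$. Integrating in $a\ge0$ gives the second.
\end{proof}

Facets will be counted with the following classical formula, see
\cite[Theorem~7.2.7]{SW}. We write $\Delta(x_1,\ldots,x_d)$ for the
$(d-1)$-dimensional volume of $\conv(x_1,\ldots,x_d)$.

\begin{theorem}[Blaschke--Petkantschin formula]\label{thm:BP}
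  There is $b_d>0$ such that for every measurable $\Phi\ge0$ on $(\R^d)^d$,
  \[
  \int_{(\R^d)^d}\Phi
  =b_d\int_{\Dir}\int_\R\int_{\{\ip ux=t\}^d}
  (\Phi\Delta)(x_1,\ldots,x_d)\,dx_1\cdots dx_d\,dt\,du,
  \]
  where $du$ is the surface measure of the unit sphere and each $dx_i$ is the
  Lebesgue measure of the hyperplane.
\end{theorem}

Vertices will be counted with the identity
\begin{equation}\label{eq:efron}
  \E f_0(P_N)=N\int\p\big(x\notin\conv(X_1,\ldots,X_{N-1})\big)\,\mu(dx).
\end{equation}
The last fact is valid for any law with a density. Its second part is the easy
half of the theorem of \cite{BL}.

\begin{lemma}[Elementary bounds on face numbers]\label{le:elem}
  For $N\ge d+1$ and $0\le k\le d-1$ we have almost surely
  $d^{-1}f_0(P_N)\le f_k(P_N)\le2^df_{d-1}(P_N)$. Moreover
  $\E f_0(P_N)\ge e^{-1}Nw(1/N)$.
\end{lemma}

\begin{proof}
  Almost surely $P_N$ is a simplicial $d$-polytope. Each vertex lies in a
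  $k$-face, which has at most $d$ vertices. Each $k$-face lies in a facet,
  which has at most $2^d$ faces. For the last claim, the probability in
  \eqref{eq:efron} is at least $(1-\depth(x))^{N-1}$, and
  $(1-1/N)^{N-1}\ge e^{-1}$.
\end{proof}

\section{Proof of the main results by reduction to volume bounds and vertex
  counts}\label{sec:reduction}

We begin with Theorem \ref{thm:decay}. By Lemma \ref{le:elem}, it suffices to
prove \eqref{eq:wet} for $k=d-1$.

We may also assume that the density $\varphi$ of $\mu$ is continuous and
positive. To see this, let $\mu_\tau$ be the convolution of $\mu$ with the
centered Gaussian law of covariance $\tau\,\mathrm{Id}$. It is log-concave, and
$\eta_\tau:=\sup_A|\mu_\tau(A)-\mu(A)|\to0$ as $\tau\to0$. Since
$f_{d-1}(P_N)\le2^N$, the left-hand side of \eqref{eq:wet} for $\mu_\tau$
converges to that for $\mu$. The depths for the two measures differ by at most
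$\eta_\tau$, so that $w_\tau(s)\le w(s+\eta_\tau)+\eta_\tau$, and $w$ is right
continuous. Hence \eqref{eq:wet} passes to the limit.

Let $X$ have law $\mu$. For $\theta\ne0$ let $p_\theta$ be the density of
$\ip\theta X$. For $v\in(0,1)$ define the quantile $q_v(\theta)$ by
$\p(\ip\theta X\ge q_v(\theta))=v$, and set
\[
g_v(\theta)=\frac{v}{p_\theta(q_v(\theta))},
\qquad
\Sigma_v(\theta)=\mathrm{Cov}\big(X\,\big|\,\ip\theta X=q_v(\theta)\big).
\]
The conditional law here is the one whose density on the hyperplane is
proportional to $\varphi$. The function $g_v$ is positively homogeneous of
degree one, $\Sigma_v$ is positively homogeneous of degree zero, and
$\Sigma_v(\theta)\theta=0$. Therefore the field of quadratic forms
$\Sigma_v(\theta)/g_v(\theta)^2$ on $\R^d\setminus\{0\}$ descends to a
Riemannian metric on $\Dir$. Let $m_v$ be its volume measure. On the unit
sphere it reads
\begin{equation}\label{eq:mv}
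  m_v(du)=g_v(u)^{-(d-1)}\sqrt{\det\big(\Sigma_v(u)|_{u^\perp}\big)}\,du.
\end{equation}
If $X$ is replaced by $AX+b$ with $A$ invertible, and $\theta$ by
$(A^\top)^{-1}\theta$, then $g_v$ is unchanged and $\Sigma_v$ becomes
$A\Sigma_vA^\top$. So the metric and the measure $m_v$ do not depend on the
choice of affine coordinates.

Our first lemma bounds the number of facets by the total masses of these
measures.

\begin{lemma}[Count of facets]\label{le:facets}
  For every $N\ge d+1$,
  \[
  \E f_{d-1}(P_N)\le CN^d\int_0^1v^{d-1}(1-v)^{N-d}\,m_v(\Dir)\,dv.
  \]
\end{lemma}

The second one is the main step. It compares the total mass at level $v$ with
the wet part of a level $s$ which may be much smaller.

\begin{lemma}[Total volume]\label{le:total}
  For $0<s\le1/2$ and $s/2\le v<1$,
  \[
  m_v(\Dir)\le C\Big(1+\log\frac{2v}s\Big)^{(d-1)/2}\,\frac{w(s)}s.
  \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
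  Put $s=1/M$. For $v<s/2$, Lemma \ref{le:total} with $2v$ in place of $s$
  gives $m_v(\Dir)\le Cw(2v)/v\le Cw(s)/v$. Hence for all $v\in(0,1)$,
  \[
  m_v(\Dir)\le CMw(1/M)
  \Big[\big(1+(\log 2Mv)^+\big)^{(d-1)/2}+\frac1{Mv}\Big].
  \]
  We insert this in Lemma \ref{le:facets} and substitute $a=Nv$. We have
  $(1-v)^{N-d}\le e^{-a/(d+1)}$, $1/(Mv)\le1/a$, and
  \[
  1+(\log2Mv)^+\le\Big(1+\log\frac MN\Big)\big(1+(\log 2a)^+\big).
  \]
  This bounds $\E f_{d-1}(P_N)$ by the right-hand side of \eqref{eq:wet}
  multiplied by
  \[
  \int_0^\infty a^{d-1}e^{-a/(d+1)}
  \Big[\big(1+(\log2a)^+\big)^{(d-1)/2}+\frac1a\Big]\,da,
  \]
  which is finite because $d\ge2$.
\end{proof}

We turn to Theorem \ref{thm:fail}. Given a norm $\|\cdot\|$ and $L>0$, we will
consider a density $\varphi$ on $\R^d$ and an integer $N\ge d+1$ such that the
function $\psi=N\varphi$ satisfies
\begin{equation}\label{eq:profile}
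  \begin{aligned}
    \psi(y)&\le2e^{L-\|y\|} &&\text{for all }y,\\
    \psi(y)&\ge e^{L-\max(\|y\|,\,3L/4)} &&\text{for }\|y\|\le2L.
  \end{aligned}
\end{equation}
For the two norms used below, integration shows that $e^{L/4}\le N\le Ce^L$
when $L$ is large. The boundary of $P_N$ is then located near $\{\|y\|=L\}$,
and the number of vertices depends strongly on the norm.

\begin{lemma}[Round level sets]\label{le:round}
  If \eqref{eq:profile} holds for the Euclidean norm and $L\ge C$, then
  $\E f_0(P_N)\ge cL^{(d-1)/2}$.
\end{lemma}

\begin{lemma}[Polyhedral level sets]\label{le:poly}
  If \eqref{eq:profile} holds for the $\ell_1$ norm and $L\ge C$, then
  $\E f_0(P_N)\le C(\log L)^{d-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
  For $j\ge0$ let $r_j=(8d)^j$, and let $\|\cdot\|_{(j)}$ be the Euclidean norm
  if $j$ is even and the $\ell_1$ norm if $j$ is odd. Define
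  \begin{equation}\label{eq:V}
    V_j(x)=2r_j\|x\|_{(j)}-r_j^2,
    \qquad
    V(x)=\sup_{j\ge0}V_j(x).
  \end{equation}
  The function $V$ is convex and $2|x|-1\le V(x)\le d|x|^2$. So
  $Z=\int e^{-V}$ is finite and positive, and the law $\mu$ of density
  $Z^{-1}e^{-V}$ is log-concave. It has the required symmetries.

  Suppose that $\|x\|_{(j)}\le2r_j$, so that $\|x\|_{(i)}\le2dr_j$ for every
  $i$. For $i<j$ we get $V_i(x)\le4dr_ir_j\le r_j^2/2$, and for $i>j$ we get
  $V_i(x)\le r_i(4dr_j-r_i)<0$. Thus
  \begin{equation}\label{eq:active}
    V\ge V_j\quad\text{on }\R^d,
    \qquad
    V\le\max(V_j,r_j^2/2)\quad\text{on }\{\|x\|_{(j)}\le2r_j\}.
  \end{equation}

  Let $N_j=\lceil Z(2r_j)^de^{r_j^2}\rceil$ and $L_j=2r_j^2$. Then
  $\log N_j\sim L_j/2$, and $\log N_{j+1}/\log N_j\to64d^2$. We multiply the
  sample by $2r_j$, which does not affect the face numbers. If $\varphi$ is the
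  density of $2r_jX_1$ and $j$ is large, then
  \[
  e^{r_j^2-V(y/2r_j)}\le N_j\varphi(y)\le2e^{r_j^2-V(y/2r_j)}.
  \]
  Since $r_j^2-V_j(y/2r_j)=L_j-\|y\|_{(j)}$ and $r_j^2/2=L_j/4$, the bounds
  \eqref{eq:active} give \eqref{eq:profile} with $N=N_j$, $L=L_j$ and the norm
  $\|\cdot\|_{(j)}$. Lemmas \ref{le:round} and \ref{le:poly} now prove the
  theorem for $k=0$. The other values of $k$ follow, because
  \eqref{eq:decay} with $M=N$ shows that $\E f_k(P_N)$ and $\E f_0(P_N)$ are
  comparable.
\end{proof}

\begin{remark}
  The monotonicity theorem of \cite{Mono} does not pass to projections. With
  $V$ as in \eqref{eq:V}, consider the convex body
  $\{(x,z)\in\R^d\times\R^n\colon|z|\le1-V(x)/n\}$. The projection of its
  uniform law on $\R^d$ has density proportional to $((1-V/n)^+)^n\le e^{-V}$,
  so it tends to $\mu$ in total variation as $n\to\infty$. For large $n$, the
  expected number of vertices of the shadow on $\R^d$ of a uniform random
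  polytope in this body is therefore not monotone in $N$.
\end{remark}

\section{Proof of the volume bounds}\label{sec:volume}

In this section $\mu$ is log-concave with a continuous positive density
$\varphi$. By Theorem \ref{thm:density}, $\varphi$ decays exponentially. The
proof of Lemma \ref{le:facets} is the usual facet computation of
\cite{RS,Efron}, followed by a second moment bound.

\begin{proof}[Proof of Lemma \ref{le:facets}]
  Suppose that $X_1,\ldots,X_d$ span the hyperplane $\{\ip ux=t\}$, and let
  $v=v(u,t)=\p(\ip uX\ge t)$. The conditional probability that they form a
  facet of $P_N$ is $(1-v)^{N-d}+v^{N-d}$. The two terms are exchanged by
  $(u,t)\mapsto(-u,-t)$, so Theorem \ref{thm:BP} gives
  \[
  \E f_{d-1}(P_N)=2b_d\binom Nd\int_\Dir\int_\R
  (1-v)^{N-d}p_u(t)^d\,\E\Delta(Y_1,\ldots,Y_d)\,dt\,du,
  \]
  where the $Y_i$ are independent and follow the law of $X$ given $\ip uX=t$.

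  In orthonormal coordinates of the hyperplane, $(d-1)!\,\Delta$ is the modulus
  of the determinant with rows $(1,Y_i)$. Expanding its square and using
  independence, we find that its second moment is
  \[
  d!\,\det\E\big[(1,Y_1)\otimes(1,Y_1)\big]
  =d!\,\det\big(\Sigma_v(u)|_{u^\perp}\big).
  \]
  Hence $\E\Delta\le C\det(\Sigma_v(u)|_{u^\perp})^{1/2}$. For fixed $u$ we now
  take $v$ as the variable of integration. Since $|dv|=p_u(t)\,dt$ and
  $p_u(t)=v/g_v(u)$, the lemma follows from \eqref{eq:mv}.
\end{proof}

To estimate $m_v$ we express it through the function
\[
H_v(\theta)=\E\big(\ip\theta X\,\big|\,\ip\theta X\ge q_v(\theta)\big)
=\frac1v\int_0^vq_a(\theta)\,da.
\]
This is the support function of the zonoid trimmed region of Koshevoy and
Mosler \cite{KM}, known for convex bodies as the Ulam floating body \cite{HSW}.
The Hessian formula below is a weighted form of Dupin's classical theorem on
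the surface of buoyancy.

\begin{lemma}[Properties of $H_v$]\label{le:H}
  The function $H_v$ is of class $C^2$ on $\R^d\setminus\{0\}$, with Hessian
  $D^2H_v=\Sigma_v/g_v\ge0$. Moreover, for $0<\varepsilon\le v<1$,
  \begin{equation}\label{eq:levels}
    g_\varepsilon\le g_v
    \qquad\text{and}\qquad
    0\le H_\varepsilon-H_v\le g_v\log\frac v\varepsilon.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $G(\theta,t)=\E(\ip\theta X-t)^+$. Its gradient is
  $\E[(X,-1)\mathbf 1_{\{\ip\theta X>t\}}]$. Near a point with $\theta_i\ne0$
  we can integrate first in $x_i$ and differentiate once more, because
  $\varphi$ is continuous and decays exponentially. We find that $G$ is $C^2$
  on $\{\theta\ne0\}$, with
  \[
  D^2G(\theta,t)=p_\theta(t)\,
  \E\big[(X,-1)\otimes(X,-1)\,\big|\,\ip\theta X=t\big].
  \]
  We have $H_v(\theta)=t+G(\theta,t)/v$ at $t=q_v(\theta)$, and this value of
  $t$ is determined by the equation $\partial_tG=-v$. Since
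  $\partial_t^2G=p_\theta(t)>0$, the implicit function theorem gives
  $\nabla H_v=\nabla_\theta G/v$ and
  \[
  D^2H_v=\frac1v\Big(D_\theta^2G-
  \frac{\nabla_\theta\partial_tG\otimes\nabla_\theta\partial_tG}
  {\partial_t^2G}\Big)
  =\frac{p_\theta(q_v(\theta))}{v}\,\Sigma_v.
  \]

  By Lemma \ref{le:tail}, $g_a$ is nondecreasing in $a$ and
  $0\le H_a-q_a\le g_a$. Since $\partial_aH_a=-(H_a-q_a)/a$, we obtain
  \eqref{eq:levels} by integrating over $a\in[\varepsilon,v]$.
\end{proof}

The metric defining $m_v$ is thus $D^2H_v/g_v$. In the chart
$y\in\R^{d-1}\mapsto(y,1)$ of $\Dir$, attached to any system of affine
coordinates on $\R^d$, we get
\begin{equation}\label{eq:chart}
  m_v(dy)=\sqrt{\det\frac{D_y^2H_v(y,1)}{g_v(y,1)}}\;dy.
\end{equation}
The next lemma bounds integrals of this kind. Its proof is the
Cauchy--Schwarz argument commonly used to bound affine surface area.

\begin{lemma}[Concave functions]\label{le:concave}
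  Let $\delta>0$ and let $h$ be a positive concave $C^2$ function on the ball
  $\{|y|\le\delta\}$ of $\R^{d-1}$. Then
  \[
  \int_{|y|<\delta/2}\sqrt{\det\frac{-D^2h(y)}{h(y)}}\;dy\le C.
  \]
\end{lemma}

\begin{proof}
  By scaling we can take $\delta=1$ and $h(0)=1$. Concavity and positivity give
  $h\le2$ on the unit ball. On $B=\{|y|<1/2\}$ they give $h\ge1/2$ and
  $|\nabla h|\le4$. The map $\nabla h$ is injective on the set where $D^2h$ is
  invertible, so $\int_B\det(-D^2h)$ is at most the volume of a ball of radius
  $4$. We conclude with the Cauchy--Schwarz inequality.
\end{proof}

We can now state the local form of Lemma \ref{le:total}.

\begin{lemma}[Volume of a random normal cone]\label{le:cone}
  Let $0<s\le1/2$, $s/2\le v<1$ and $n=\lceil1/s\rceil+2d$. Call a vertex of
  $P_n$ \emph{good} if its depth is at most $s$ and its normal cone has
  $m_v$-measure at most
  \[
  Q:=C_0\Big(1+\log\frac{2v}s\Big)^{(d-1)/2}.
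  \]
  If $C_0=C_0(d)$ is large enough, then every fixed direction $\theta_0$ lies
  in the normal cone of a good vertex with probability at least $c$.
\end{lemma}

We first deduce Lemma \ref{le:total}.

\begin{proof}[Proof of Lemma \ref{le:total}]
  Let $\mathcal G\subset\Dir$ be the union of the normal cones of the good
  vertices. By Lemma \ref{le:cone} and Fubini's theorem,
  $c\,m_v(\Dir)\le\E\,m_v(\mathcal G)$. On the other hand, $m_v(\mathcal G)$ is
  at most $Q$ times the number of indices $i\le n$ with $\depth(X_i)\le s$.
  Therefore $c\,m_v(\Dir)\le Q\,n\,w(s)\le CQ\,w(s)/s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:cone}]
  Let $K=\{x\colon\ip{\theta_0}x\ge q_s(\theta_0)\}$, a half-space of measure
  $s$. We choose affine coordinates in which the log-concave law
  $\mu(\cdot\,|\,K)$ is isotropic and $\theta_0$ is the direction of $e_d$. Let
  $\varphi$ now denote the density of $\mu$ in these coordinates, and let
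  $\rho=\varphi/s$ on the whole of $\R^d$. Theorem \ref{thm:density} applies to
  $\rho\mathbf 1_K$. It shows that $K=\{x_d\ge-b\}$ with $b\ge r$, and that
  \begin{equation}\label{eq:inside}
    \rho(x)\ge c\quad\text{for }|x|\le r,
    \qquad
    \rho(x)\le Ce^{-c|x|}\quad\text{for }x\in K.
  \end{equation}
  We will find a neighbourhood $U$ of $\theta_0$, of fixed size in these
  coordinates, such that $m_v(U)\le Q$. Then we will show that with probability
  at least $c$ the normal cone containing $\theta_0$ is a subset of $U$.

  \medskip
  \noindent\textit{Step 1. The density outside the half-space.}
  Let $x\notin K$ and $\lambda=b/|x_d|\in(0,1)$. Then $\lambda x\in K$ and
  $\rho(\lambda x)\ge\rho(x)^\lambda\rho(0)^{1-\lambda}$. By \eqref{eq:inside},
  \[
  \log\rho(x)\le-c|x|+\frac C\lambda\le-c|x|+\frac Cr\,|x_d|.
  \]
  Hence there are $c_1,C_1>0$, depending only on $d$, such that
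  \begin{equation}\label{eq:outside}
    \rho(x)\le C_1\exp(-c_1|x|+C_1x_d^-)\qquad\text{for all }x\in\R^d.
  \end{equation}

  \medskip
  \noindent\textit{Step 2. Nearby directions.}
  Let $\delta=\min(1,c_1/(4C_1))$ and let $\theta=(y,1)$ with $|y|\le\delta$. A
  point $x=(x',x_d)$ with $\ip\theta x=t$ satisfies $x_d^-\le t^-+\delta|x'|$.
  It also satisfies $|x|\ge|x'|$ and $|x|\ge|t|/2$, hence
  $|x|\ge|x'|/2+|t|/4$. From \eqref{eq:outside} we obtain
  \begin{equation}\label{eq:marginal}
    p_\theta(t)=s\int_{\R^{d-1}}\rho(x',t-\ip y{x'})\,dx'
    \le Cs\exp\big(-c_1|t|/4+C_1t^-\big).
  \end{equation}

  Put $\varepsilon=s/2$. Conditionally on $X\in K$, the variable $\ip\theta X$
  is centered and has variance at most $2$. Chebyshev's inequality gives
  $\p(\ip\theta X\ge-2)\ge\varepsilon$, that is, $q_\varepsilon(\theta)\ge-2$.
  By \eqref{eq:marginal} it follows that
  $p_\theta(q_\varepsilon(\theta))\le Cs$. We also have
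  $q_\varepsilon(\theta)\le H_\varepsilon(\theta)\le
  \varepsilon^{-1}\int_0^\infty tp_\theta(t)\,dt$. So there are $c_2,C_2>0$,
  depending only on $d$, such that
  \begin{equation}\label{eq:cell}
    g_\varepsilon(y,1)\ge c_2
    \quad\text{and}\quad
    -2\le H_\varepsilon(y,1)\le C_2
    \qquad\text{for }|y|\le\delta.
  \end{equation}

  \medskip
  \noindent\textit{Step 3. The volume of a neighbourhood at level $v$.}
  For $|y|\le\delta$ let $h(y)=C_2+1-H_v(y,1)$. This function is concave by
  Lemma \ref{le:H}. Since $v\ge\varepsilon$, the estimates \eqref{eq:levels}
  and \eqref{eq:cell} give $g_v(y,1)\ge c_2$ and
  \[
  1\le h(y)\le C_2+3+g_v(y,1)\log\frac v\varepsilon
  \le C\Big(1+\log\frac v\varepsilon\Big)g_v(y,1).
  \]
  Let $U$ be the set of directions of the vectors $(y,1)$ with $|y|<\delta/2$.
  By \eqref{eq:chart} and Lemma \ref{le:concave},
  \[
  m_v(U)\le C\Big(1+\log\frac v\varepsilon\Big)^{(d-1)/2}
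  \int_{|y|<\delta/2}\sqrt{\det\frac{-D^2h}{h}}\;dy\le Q,
  \]
  provided that $C_0$ is large enough.

  \medskip
  \noindent\textit{Step 4. A vertex with a narrow normal cone.}
  Let $\eta=\delta r/(12\sqrt d)$. Consider the $2d-1$ balls of radius $\eta/4$
  centered at $\eta e_d$ and at the points $\pm(r/2)e_i$, $1\le i\le d-1$. They
  are disjoint and contained in $\{|x|\le r\}\subset K$. By \eqref{eq:inside},
  each has $\mu$-measure at least $cs$. Let $\mathcal A$ be the event that each
  ball contains exactly one of $X_1,\ldots,X_n$ and that the remaining points
  are outside $K$. By the choice of $n$, and since $s\le1/2$,
  \[
  \p(\mathcal A)\ge n(n-1)\cdots(n-2d+2)\,(cs)^{2d-1}(1-s)^{n-2d+1}
  \ge\frac{c^{2d-1}}{16}.
  \]

  Assume that $\mathcal A$ holds, and let $x_0$ be the sample point near
  $\eta e_d$. Its last coordinate is at least $3\eta/4$, while that of any
  other sample point is at most $\eta/4$. So $x_0$ is a vertex, and its normal
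  cone contains $\theta_0$. Since $x_0\in K$, its depth is at most $s$.

  Let $(y,\tau)\in\R^{d-1}\times\R$ be a unit vector in this normal cone.
  Comparing $x_0$ with the sample points near $\pm(r/2)e_i$, we get
  \[
  \frac r2|y_i|\le\eta\tau+\frac\eta2\qquad\text{for }1\le i\le d-1.
  \]
  This implies $\tau\ge-1/2$ and $|y|\le3\sqrt d\,\eta/r=\delta/4$. The second
  inequality gives $|\tau|>1/2$, so $\tau>1/2$ and $|y|/\tau<\delta/2$. The
  normal cone of $x_0$ is thus contained in $U$, and $x_0$ is good by Step~3.
\end{proof}

\section{Proof of the vertex counts}\label{sec:counts}

Both proofs use \eqref{eq:efron} in the form
\begin{equation}\label{eq:count}
  \E f_0(P_N)=\int_{\R^d}\psi(y)\pi(y)\,dy,
  \qquad
  \pi(y)=\p\big(y\notin\conv(X_1,\ldots,X_{N-1})\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:round}]
  Let $R=L+\frac{d-1}2\log L$, so that $R+1\le2L$ for large $L$. If
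  $z=(z',R+a)$ with $a\ge0$, then
  \[
  |z|-R\ge\max\big(a,\sqrt{R^2+|z'|^2}-R\big)
  \ge\frac a2+\frac16\min\Big(\frac{|z'|^2}R,|z'|\Big).
  \]
  The first bound in \eqref{eq:profile} is rotation invariant. It follows that
  for every unit vector $u$,
  \[
  \int_{\ip uz\ge R}\psi(z)\,dz\le Ce^{L-R}R^{(d-1)/2}\le C.
  \]
  Thus every $y$ with $|y|\ge R$ lies in a closed half-space of probability at
  most $C/N$, and so $\pi(y)\ge(1-C/N)^{N-1}\ge c$. The shell
  $\{R\le|y|\le R+1\}$ has volume at least $cL^{d-1}$, and on it
  $\psi\ge cL^{-(d-1)/2}$ by \eqref{eq:profile}. Its contribution to
  \eqref{eq:count} is at least $cL^{(d-1)/2}$.
\end{proof}

For the upper bound we attach to each point a box on which the density does not
drop by more than a constant factor. This box plays the part of the Macbeath
region in \cite{BL}.

\begin{proof}[Proof of Lemma \ref{le:poly}]
  The region $\{\|y\|_1>3L/2\}$ contributes at most $CL^{d-1}e^{-L/2}\le C$ to
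  \eqref{eq:count}. The assumption \eqref{eq:profile} is invariant under
  permutations and sign changes of the coordinates. So it is enough to bound
  the contribution of
  \[
  \Omega=\{y\colon0\le y_i\le y_1\text{ for all }i,\ \|y\|_1\le3L/2\}.
  \]
  We use the linear coordinates $(z,y_2,\ldots,y_d)$, where
  $z=y_1+\cdots+y_d$. This change of variables has Jacobian one, and
  $z=\|y\|_1$ on $\Omega$.

  For $y\in\Omega$ let $B(y)$ be the box of points $y'$ such that
  \[
  |z'-z|\le1,\qquad|y_i'-y_i|\le\frac{1+y_i}d\quad\text{for }2\le i\le d.
  \]
  Such a point satisfies $y_i'\ge-1/d$ for $i\ge2$, and
  $y_1'\ge y_1-1-\frac{d-1}d(1+y_1)\ge-2$. Hence
  \[
  \|y'\|_1=z'+2\sum_{i=1}^d(y_i')^-\le z+7\le2L,
  \]
  and \eqref{eq:profile} gives $\psi\ge e^{-7}e^{L-\max(z,3L/4)}$ on $B(y)$.

  In the new coordinates, the coordinate hyperplanes through $y$ cut $B(y)$
  into $2^d$ open boxes, each of volume $d^{1-d}J(y)$, where
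  $J(y)=\prod_{i=2}^d(1+y_i)$. Every open half-space with $y$ on its boundary
  contains one of these boxes. So $y\in\conv(X_1,\ldots,X_{N-1})$ as soon as
  each box contains one of the points $X_1,\ldots,X_{N-1}$. Since
  $N-1\ge N/2$, the union bound gives
  \[
  \pi(y)\le2^d\exp\big(-cJ(y)e^{L-\max(z,3L/4)}\big).
  \]

  The part of $\Omega$ where $z\le3L/4$ therefore contributes at most
  $2^dN\exp(-ce^{L/4})$ to \eqref{eq:count}, which is bounded since
  $N\le Ce^L$. The rest of $\Omega$ contributes at most
  \begin{align*}
    C\int_{[0,2L]^{d-1}}\int_\R e^{L-z}\exp\big(-cJ(y)e^{L-z}\big)
    \,dz\,dy_2\cdots dy_d
    &\le C\int_{[0,2L]^{d-1}}\frac{dy_2\cdots dy_d}{J(y)}\\
    &=C\big(\log(1+2L)\big)^{d-1}.
  \end{align*}
  Adding the three contributions proves the lemma.
\end{proof}

\end{document}
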